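# Integral Berglund–Hübsch–Krawitz duality and mirror lattices for all invertible K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Berglund–Hübsch–Krawitz (BHK) mirror pair of K3 surfaces is a mirror pair of lattice-polarized K3 surfaces, with canonical polarizations. This was known for polynomials of the form $x^a+f(y,z,w)$, and the polarization conjectured for the general case was recently shown to fail. Our result follows from a theorem valid in every even dimension: the topological K-theory lattices of BHK mirror Calabi–Yau orbifolds are isometric, by an explicit map that exchanges geometric and quantum symmetries. The proof uses neither tables nor computer calculations.

## 1. Introduction

### Setting

An invertible polynomial is a sum of Fermat, chain and loop polynomials in disjoint variables. We write it and its transpose as
$$W=\sum_{i=1}^n u_i,\quad u_i=x_i^{a_i}x_{i^+},\qquad W^T=\sum_{j=1}^n v_j,\quad v_j=y_j^{a_j}y_{j^-},\qquad a_i\ge2 .$$
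Here $i\mapsto i^+$ is a partially defined injection without fixed points, with inverse $j\mapsto j^-$. A variable with undefined index is omitted. A Fermat monomial is a chain of length one.

Let $A$ be the exponent matrix of $W$ and $(w_1,\dots,w_n;d)$ its weight system. **Throughout, $n\ge4$ is even and $\sum w_j=d$.**

Put $\mathbf e(t)=e^{2\pi\mathrm it}$. The groups of diagonal symmetries are $\Gamma=\mathbf e(A^{-1}\mathbb Z^n)$ and $\Gamma^T=\mathbf e((A^t)^{-1}\mathbb Z^n)$. They are dual under
$$\langle \mathbf e(\mathbf k),\mathbf e(\mathbf l)\rangle=\mathbf e(\mathbf l^tA\mathbf k).$$
Let $G\subset\Gamma\cap SL_n$ be a subgroup containing $\mathfrak j=\mathbf e(w/d)$, and let $G^T\subset\Gamma^T$ be its annihilator. Then $(W^T,G^T)$ satisfies the same hypotheses, and $|G||G^T|=\det A$. A superscript $T$ marks objects attached to this dual pair.

The pair $(W,G)$ defines the Calabi–Yau orbifold
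$$\mathcal X=[(W^{-1}(0)\setminus0)/\mathbb C^*G].$$
For $n=4$, the minimal resolution $X$ of its coarse space $\bar X$ is a K3 surface. Following Dolgachev [D], primitive hyperbolic sublattices $L\subset\operatorname{Pic}X$ and $L'\subset\operatorname{Pic}X^T$ are *mirror* if $L^\perp\cong U\oplus L'$. The complement is taken in $H^2(X,\mathbb Z)$, and $U$ is the hyperbolic plane.

### Known results

Suppose $n=4$ and $W=x_1^a+f(x_2,x_3,x_4)$, and let $\sigma$ multiply $x_1$ by $\mathbf e(1/a)$. Then the invariant lattices of $\sigma$ and $\sigma^T$ are mirror. This was proved case by case:

- by Artebani–Boissière–Sarti for $a=2$ [ABS];
- by Comparin–Lyons–Priddis–Suggs for odd primes [CLPS];
- by Comparin–Priddis for composite $a\ne4,8,12$ [CP];
- by Bott–Comparin–Priddis in the remaining cases [BCP].

Chiodo–Kalashnikov [CK] gave a uniform proof for odd primes. In higher dimension, the mirror theorems of Chiodo–Ruan [CR] and of [CK] concern cohomology with complex coefficients.

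For general $W$ it was conjectured that the invariant lattices of suitable diagonal automorphisms are mirror. Barrett–Clayton–DeVries–Priddis [BCDP] disproved this for $x^3y+xy^3+z^3w+zw^3$. They found other mirror polarizations for the three surfaces attached to that polynomial, and left open whether every BHK pair has mirror polarizations. For Batyrev's toric mirror families, the analogous question was settled by computer by Rohsiepe [R].

### New results

For $n=4$, let $\varpi\in\operatorname{Pic}X$ be the pull-back of a Cartier multiple of $\mathcal O(1)$. Define
$$I(X)=H^2(X,\mathbb Z)^\Gamma ,$$
and let $E(X)$ be the primitive closure of the span of $\varpi$ and the exceptional curves of $X\to\bar X$.

**Theorem A.** *Let $n=4$. For every $W$ and $G$ as above, $I(X)$ and $E(X)$ are primitive hyperbolic sublattices of $\operatorname{Pic}X$, and*
$$I(X)^\perp\cong U\oplus E(X^T),\qquad E(X)^\perp\cong U\oplus I(X^T).$$
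*In particular, every BHK mirror pair of K3 surfaces is a lattice-polarized mirror pair.*

Theorem 6.2 gives a family of mirror polarizations. It contains both Theorem A and the theorem of [ABS, CLPS, CP, BCP]. Corollary 6.3 explains the counterexample of [BCDP] and shows that every loop polynomial in four variables gives another.

These results come from an integral mirror theorem. Let $\Lambda(W,G)$ be the topological orbifold K-group $K^0(\mathcal X)$ modulo torsion. It carries the Euler form $\chi(\alpha,\beta)=\operatorname{ind}(\bar\alpha\beta)$, and $\Gamma/G$ acts on it by pull-back.

**Theorem B.** *For every even $n\ge4$, the lattice $\Lambda(W,G)$ has a natural action of the character group $\widehat G$ commuting with that of $\Gamma/G$. There is an isometry*
$$\mu:\Lambda(W,G)\xrightarrow{\ \sim\ }\Lambda(W^T,G^T)$$
*which is equivariant for the identifications $\Gamma/G=\widehat{G^T}$ and $\widehat G=\Gamma^T/G^T$.*

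For $n=4$ this is an equivariant isometry of the full Mukai lattices.

### Method

We work with the equivariant K-theory of $\mathbb C^n$ relative to the Milnor fibre. Milanov–Zha [MZ] used this group to describe the Milnor lattices of simple singularities. The map $\mu$ is an integral transform with a Poincaré line bundle, in the spirit of T-duality [SYZ]. It is integral by construction, so it suffices to check over $\mathbb C$ that it preserves $\chi$. We do this on explicit cycles.

The bigrading by $G\times G^T$ that appears is familiar over $\mathbb C$ from [Kr, EGT]. The passage to $\mathcal X$ is a topological version of the window argument for Orlov's equivalence [O, HHP, S]; compare [BD].

## 2. The Landau–Ginzburg lattice

We use representable equivariant complex K-theory. A bar denotes complex conjugation of bundles. For a semi-invariant function $u$, let $\tau_u$ be its Koszul class, supported on $\{u=0\}$. Put $V=\mathbb C^n$, with Thom class $\tau_V=\prod\tau_{x_j}$.

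### 2.1 The form and its sectors

Define
$$\mathcal K=K^0_G(V,\{\operatorname{Re}W>0\}).$$
The sets $V_\pm=\{\pm\operatorname{Re}W\ge0\}\setminus0$ are manifolds with a common boundary. Each is equivariantly homotopy equivalent to its interior, so $\mathcal K=K^0_G(V,V_+)$.

The diagonal matrix $\kappa=\mathbf e(w/2d)$ negates every $u_i$, and hence exchanges $V_+$ and $V_-$. For $\alpha,\beta\in\mathcal K$ we can therefore write
$$\bar\alpha\cdot\kappa_*\beta=f\,\tau_V\in K^0_G(V,V\setminus0)$$
with $f$ a virtual representation of $G$. We set $\chi(\alpha,\beta)=\dim f^G$. We extend $\chi$ to $\mathcal K_{\mathbb C}$, antilinearly in the first argument.

For $g\in G$ put $m=m_g=\dim V^g$. The restriction of $W$ to $V^g$ has an isolated singularity. By Milnor's theorem,
$$\mathcal H_g=H^*(V^g,V^g\cap V_+;\mathbb C)$$
is concentrated in degree $m$, and its dimension is the Milnor number of $W|_{V^g}$ (equal to $1$ if $m=0$).

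Let $\mathrm{ch}_g$ be the Chern character on the fixed set of $g$, weighted by the eigenvalues of $g$. By [AS], these maps give an isomorphism
$$\mathcal K_{\mathbb C}\cong\bigoplus_{m_g\text{ even}}\mathcal H_g^{\,G}=\bigoplus_{(g,h)\in G\times G^T}H_{g,h}.$$
Here $H_{g,h}\subset\mathcal H_g$ is the subspace on which $\gamma^*=\langle\gamma,h\rangle$ for all $\gamma\in\Gamma$, and we set $H_{g,h}=0$ if $m_g$ is odd. Tensoring with a character of $G$ multiplies $H_{g,h}$ by its value at $g$. So the *sectors* $H_{g,h}$ are the isotypic components for $\widehat G\times\Gamma/G$.

Put $D(g)=\prod_{g_j\ne1}(1-g_j^{-1})$. This is real when $\det g=1$ and $m_g$ is even. The class $\mathrm{ch}_g\tau_V$ is $D(g)$ times the Thom class of $V^g$. Hence
$$\chi(\alpha,\beta)=\frac1{|G|}\sum_{g}\frac{(-1)^{m_g/2}}{D(g)}\int_{V^g}\overline{\mathrm{ch}_g\alpha}\smile\kappa_*\mathrm{ch}_g\beta. \tag{1}$$
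In particular, distinct sectors are orthogonal.

### 2.2 Changing supports

Let $N\subset V$ be locally closed, semialgebraic and $G$-invariant. Put $K[N]=K^0_G(O,O\setminus N)$, where $O$ is an invariant open set in which $N$ is closed. Thus $\mathcal K=K[\{\operatorname{Re}W\le0\}]$.

These groups are covariant for closed inclusions and contravariant for open inclusions. In both cases there is a long exact sequence whose third term belongs to the difference of the two sets.

For $F\subset\mathbb C$ write $\langle F\rangle=\{x: u_i(x)\in F\text{ for all }i\}$. Put $c=1/10$ and
$$C=\langle\{\operatorname{Re}u\le c\}\rangle,\qquad Y=\langle\{|u|\le1,\ u\ne1\}\rangle .$$

**Lemma 2.1.** *The arrows marked $\sim$ are isomorphisms:*
$$K[C]\xrightarrow{\sim}K[\{\operatorname{Re}W\le nc\}]\xleftarrow{\sim}\mathcal K,$$
$$K[Y]\xleftarrow{\sim}K[\langle[0,1)\rangle]\xleftarrow{\sim}K[\langle[0,\infty)\rangle]\longrightarrow K[\{\operatorname{Re}W\ge0\}].$$
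*The same holds for cohomology with supports on each $V^g$.*

*Proof.* The second arrow of the first line comes from an equivariant homotopy equivalence of the complements. For the others we use a vanishing criterion.

Suppose $N$ meets each orbit of $\mathbb R_{>0}^n$ in a set with $H^*_c(-;\mathbb Z)=0$. Apply the Leray spectral sequence to the argument map of each coordinate torus. It shows that the intersection of $N$ with each coordinate torus has $H_c^*=0$. The same then holds for each coordinate subspace, and so for the fixed set of each subgroup of $G$. By Alexander duality, $O\setminus N\to O$ is an integral homology equivalence on all these fixed sets. By the equivariant Whitehead theorem, the suspension of its cofibre is $G$-contractible. So all K-groups and cohomology groups with support in $N$ vanish.

On an orbit, the arguments $\phi_i$ of the nonvanishing $u_i$ are constant. Their moduli $r_i\in(0,\infty)$ are part of a global coordinate system, because the rows of $A$ are independent. We check the criterion for the three differences.

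* Consider $C\subset\{\operatorname{Re}W\le nc\}$. If no $\cos\phi_i$ is positive, both sets contain the orbit. If $\cos\phi_i>0$, both are fibred in half-open intervals in the coordinate $r_i$. Then both have $H_c^*=0$, and so does their difference.
* The set $Y\setminus\langle[0,1)\rangle$ misses the orbit if all $\phi_i=0$. Otherwise it meets the orbit in a product of intervals, one of which is $(0,1]$.
* The set $\langle[0,\infty)\rangle\setminus\langle[0,1)\rangle$ either misses the orbit or meets it in a set $\big((0,\infty)^k\setminus(0,1)^k\big)\times\mathbb R^l$. This has $H^*_c=0$. ∎

We identify $\mathcal K$ with $K[C]$. Let $\iota:K[Y]\to K[\{\operatorname{Re}W\ge0\}]$ be the map given by the second line.

A *descending cycle* in $V^g$ is a smooth map $B$ from an oriented $m_g$-manifold without boundary to $C\cap V^g$, along which $\operatorname{Re}W$ is proper. It defines a class $[B]\in\mathcal H_g$.

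For large $r$, the cycle misses $V_+\cap\{\|x\|\ge r\}$, and the inclusion of this set in $V_+$ is a homotopy equivalence. So the cup product pairing with $[B]$ in (1) is integration over $B$. In particular,
$$\int[B]\smile\kappa_*[B']=B\cdot\kappa B'$$
is an ordinary intersection number.

Since $\operatorname{Re}u_i\le c<1$ on $B$, the cycle meets each of the four supports in the second line of Lemma 2.1 in a compact set. It meets the middle two in the same set. Therefore $\iota$ does not change integrals over $B$.

## 3. A basis and its Gram matrix

Fix $g\in G$ with $m=m_g$ even, and $h\in\Gamma^T$. Put
$$J=\{j:g_j\ne1\},\qquad S=\{i:h_i\ne1\},\qquad R=\{1,\dots,n\}\setminus(J\cup S).$$
The set $J$ is closed under $j\mapsto j^-$, and $S$ is closed under $i\mapsto i^+$. For a set $P$ of indices let $\delta_P$ be the principal minor $\det A_{PP}$. If $J\cap S=\emptyset$, then $A$ is block triangular, so
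$$|G||G^T|=\delta_J\delta_R\delta_S. \tag{2}$$

When $J\cap S=\emptyset$, a *matching* for $(g,h)$ is a subset $M\subset R$ such that $i^+$ is defined for all $i\in M$ and $R=M\sqcup M^+$. When $J\cap S\neq\emptyset$ there are no matchings.

The arrows $i\to i^+$ split $R$ into strings and whole loops. Matchings exist exactly when all of these have even length. There is then one choice on each string and two on each loop. We write $k=|M|$ and $q=|S|$. Since $m=q+2k$, the number $q$ is even.

For a matching $M$ define $B_M:\mathbb R^S\times\mathbb C^M\to V^g$ by
$$x_J=0,\qquad \log x_S=A_{SS}^{-1}\big(2\operatorname{Log}(\sqrt c+\mathrm it_i)\big)_{i\in S},$$
$$x_i=\lambda z_i,\qquad x_{i^+}=-\lambda^{-a_i}\bar z_i^{\,a_i}\qquad(i\in M).$$
Here $\lambda\ge1$ is a smooth function of $t$ and the $|z_i|^2$, chosen below. On $B_M$ we have
$$u_j=0\ \ (j\in J),\qquad u_i=(\sqrt c+\mathrm it_i)^2\ \ (i\in S),\qquad u_i=-|z_i|^{2a_i}\ \ (i\in M).$$

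For $i\in M$, the modulus $|u_{i^+}|$ is at most $\lambda^{-3}$ times a continuous function of $(t,|z|)$. We choose $\lambda$ so that $|u_{i^+}|\le c$ everywhere, and so that $\lambda$ equals a large constant $\lambda_0$ on the *core* $\{|t_i|\le2,\ |z_i|\le2\}$. Then $B_M$ is a descending cycle.

Restriction of coordinates maps $\Gamma$ onto the symmetry group $\Gamma_S$ of $\sum_{i\in S}u_i$, which has order $\delta_S$. The character $\langle\cdot,h\rangle$ factors through $\Gamma_S$. So does $\gamma\mapsto[\gamma B_M]$, since on the $R$-coordinates $\gamma$ only rotates the parameters $z_i$. Put
$$b_M=\sum_{\gamma\in\Gamma_S}\langle\gamma,h\rangle\,[\gamma B_M].$$
Then $\gamma^*b_M=\langle\gamma,h\rangle b_M$.

Define a matrix $Q$, indexed by matchings, as a Kronecker product over the components of $R$. A string contributes the $1\times1$ matrix $\prod a_i$, with the product over its elements in $M$. A loop of length $2l$ contributes
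$$\begin{pmatrix}p_1&(-1)^l\\(-1)^l&p_2\end{pmatrix},$$
where $p_1,p_2$ are the products of the $a_i$ over its two matchings. The matrix $Q$ is nonsingular.

**Proposition 3.1.** *For $(g,h)\in G\times G^T$ with $m_g$ even, the $b_M$ form a basis of $H_{g,h}$. Their Gram matrix is*
$$\mathsf G=\frac{\delta_S\,D(h)}{|G|\,D(g)}\,Q .$$

*Proof.* At first allow any $h\in\Gamma^T$. At a point of $B_M\cap\gamma\kappa B_{M'}$ we have $|\operatorname{Re}u_i|\le c$ for all $i$. So the point lies in both cores, where both cycles are products. We compute factor by factor.

*The $S$-coordinates.* The map $x_S\mapsto(u_i)_{i\in S}$ is a covering of tori with group $\Gamma_S$. The parabola $(\sqrt c+\mathrm it)^2$ meets its negative at $\pm2\mathrm ic$, with opposite signs. At these points the arguments of $u_i$ are $\pi/2$ and $-\pi/2$ on $B_M$. On $\kappa B_{M'}$ they are $\pi/2$ and $3\pi/2$.

Let $\rho_i\in\Gamma$ be given by the $i$-th column of $A^{-1}$, so that $\langle\rho_i,h\rangle=h_i$. Choosing the second point exactly for $i\in P\subset S$ gives an intersection with $\gamma\kappa B_{M'}$ for $\gamma=\prod_{i\in P}\rho_i^{-1}$. Reordering the $q$ one-dimensional factors contributes $(-1)^{q(q-1)/2}=(-1)^{q/2}$. Since $q$ is even, the sum over $\gamma$ weighted by $\langle\gamma,h\rangle$ is $(-1)^{q/2}D(h)$.

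*A pair $\{i,i^+\}$ with $i\in M\cap M'$.* The two factors are the graphs $x_{i^+}=\mp\lambda_0^{-2a_i}\bar x_i^{\,a_i}$. They meet only at $0$, with multiplicity $-a_i$.

*A loop on which $M$ and $M'$ differ.* At an intersection point, $|x_i|<1$ and $|x_{i^+}|=\lambda_0^{-2a_i}|x_i|^{a_i}$ for every $i$ in the loop. This forces all these coordinates to vanish. At the origin the two factors are tangent to complementary complex coordinate subspaces, so the multiplicity is $1$.

Altogether,
$$\int\overline{b_M}\smile\kappa_*b_{M'}=(-1)^{q/2+k}\,\delta_S\,D(h)\,Q_{MM'} .$$
With (1), this gives the Gram matrix. It also shows that the $b_M$, over all $h\in\Gamma^T$, are linearly independent.

It remains to show that their total number is the Milnor number of $W|_{V^g}$. Both numbers are multiplicative over the chains and loops of $W|_{V^g}$. If $P$ is closed under $i\mapsto i^+$, exactly $\delta_P$ elements $h$ have support in $P$.

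For a loop of length $l$, each nontrivial $h$ has full support, and the trivial one has $1+(-1)^l$ matchings. The count is
$$\Big(\prod a_i-(-1)^l-1\Big)+1+(-1)^l=\prod a_i .$$
For a chain $x_1^{a_1}x_2+\dots+x_l^{a_l}$, put $d_q=a_{l-q+1}\cdots a_l$, with $d_0=1$ and $d_{-1}=0$. The count is
$$\sum_{q\equiv l\ (2)}(d_q-d_{q-1})=\sum_{q=0}^l(-1)^{l-q}d_q .$$
These are the Milnor numbers of the loop and of the chain. ∎

The same matchings index a basis $b^T_M$ of $H^T_{h,g}$. On the dual side $J$ and $S$ exchange roles, and the arrows are reversed. Thus on $B^T_M$ we have $y_S=0$, parameters $t'_j$ for $j\in J$, and
$$y_{i^+}=\lambda z'_i,\qquad y_i=-\lambda^{-a_{i^+}}\overline{z_i'}^{\,a_{i^+}}\qquad(i\in M).$$
The Gram matrix is
$$\mathsf G'=\frac{\delta_J\,D(g)}{|G^T|\,D(h)}\,Q',$$
where $Q'$ is obtained from $Q$ by taking the products over $M^+$ instead of $M$.

Let $s_M$ be the sign of the permutation that lists $R$ as $i_1,i_1^+,\dots,i_k,i_k^+$, where $M=\{i_1,\dots,i_k\}$. Put $s=\operatorname{diag}(s_M)$. Changing $M$ on one loop reverses $s_M$, and
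$$\begin{pmatrix}p_1&\pm1\\\pm1&p_2\end{pmatrix}\begin{pmatrix}p_2&\mp1\\\mp1&p_1\end{pmatrix}=(p_1p_2-1)\,\mathrm{Id}.$$
The principal minor of an even loop is $p_1p_2-1$, and that of a string is the product of all its $a_i$. Hence $Q\,sQ's=\delta_R\,\mathrm{Id}$. By (2),
$$\mathsf G\,s\,\mathsf G's=\mathrm{Id}. \tag{3}$$

## 4. The mirror map

### 4.1 A correspondence with a line bundle

Let $V^T=\mathbb C^n$ have coordinates $y$. Define
$$Z=\{(x,y)\in V\times V^T: F_j=0\text{ for all }j\},\qquad F_j=|x_j|^2+|v_j(y)|^2-1 .$$
On $Z$, the moduli of all $x_j$, $u_i$ and $v_j$ are at most $1$. Moreover,
$$x_j=0\Rightarrow|v_j|=1,\qquad y_i=0\Rightarrow|u_i|=1. \tag{4}$$

The differentials $dF_j$ are independent along $Z$. Indeed, a relation can only involve indices with $x_j=0$, and for these the forms $d\log|v_j|$ are defined and independent. So $Z$ is a manifold with trivialized normal bundle.

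At a point of $Z$, the $dF_j$ vanish in the directions of the vanishing coordinates. Hence the subset $Z^*$ where no coordinate vanishes is dense. It is contained in
$$Z^\circ=\{(x,y)\in Z: u_i(x)\ne1,\ v_j(y)\ne1\text{ for all }i,j\}.$$

On the $\mathbb Z^{2n}$-cover of $Z^*$ we have real functions $\theta=\arg x/2\pi$ and $\eta=\arg y/2\pi$. Let $\mathcal P$ be the line bundle on $Z^*$ whose sections are the functions $f$ on the cover satisfying
$$f(\theta+\mathbf k,\eta+\mathbf l)=\mathbf e(\eta^tA\mathbf k)f(\theta,\eta)\qquad(\mathbf k,\mathbf l\in\mathbb Z^n).$$
We suppress the moduli of the coordinates from the notation. Up to a fixed sign, $c_1(\mathcal P)=\sum A_{ij}\,d\eta_i\wedge d\theta_j$.

Lift $\mathbf e(\mathbf k)\in\Gamma$ and $\mathbf e(\mathbf l)\in\Gamma^T$ to $\mathcal P$ by letting them pull back sections as follows:
$$(T_{\mathbf k}f)(\theta,\eta)=\mathbf e(-\eta^tA\mathbf k)f(\theta+\mathbf k,\eta),\qquad (T'_{\mathbf l}f)(\theta,\eta)=f(\theta,\eta+\mathbf l).$$
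These are actions of $\Gamma$ and $\Gamma^T$, and $T_{\mathbf k}T'_{\mathbf l}=\mathbf e(\mathbf l^tA\mathbf k)T'_{\mathbf l}T_{\mathbf k}$. So $\mathcal P$ is $G\times G^T$-equivariant.

**Lemma 4.1.** *The bundle $\mathcal P$ and both actions extend to $Z^\circ$. At a point fixed by $(g,h)\in G\times G^T$, this element acts on the fibre by the locally constant function*
$$\varepsilon=\prod_{g_j\ne1}g_j^{\lfloor(A^t\eta)_j\rfloor}\prod_{h_i\ne1}h_i^{-\lfloor(A\theta)_i\rfloor}.$$

*Proof.* For $z\in Z^\circ$ put $J_z=\{j:x_j=0\}$ and $S_z=\{i:y_i=0\}$. By (4), $A_{ij}=0$ for $i\in S_z$ and $j\in J_z$. Near $z$, choose continuous branches $\theta^0_j$ of $\theta_j$ for $j\notin J_z$.

By (4) and the definition of $Z^\circ$, two things hold near $z$. For $j\in J_z$, the fractional part $\beta_j$ of $(A^t\eta)_j$ is continuous. For $i\in S_z$, the integer $N_i=\lfloor(A\theta^0)_i\rfloor$ is constant. Put
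$$f_z=\mathbf e\Big(\sum_{j\in J_z}\beta_j\theta_j+\sum_{j\notin J_z}(A^t\eta)_j(\theta_j-\theta_j^0)+\sum_{i\in S_z}N_i\eta_i\Big).$$
Since $\theta_j-\theta^0_j\in\mathbb Z$, this is a unit section of $\mathcal P$ over the part of $Z^*$ near $z$.

Changing the branches by an integer vector $\mathbf k$ multiplies $f_z$ by $\mathbf e(-\sum_{i\notin S_z}(A\mathbf k)_i\eta_i)$, which is continuous at $z$. For $z'$ near $z$, with compatible branches,
$$f_z/f_{z'}=\mathbf e\Big(\sum_{j\in J_z\setminus J_{z'}}\beta_j\theta^0_j+\sum_{i\in S_z\setminus S_{z'}}N_i\eta_i\Big),$$
which is continuous at $z'$. So the $f_z$ are local frames of an extension of $\mathcal P$.

The operator $T'_{\mathbf l}$ takes the frame at the translated point to $\mathbf e(\sum_{i\in S_z}N_i\mathbf l_i)f_z$. The operator $T_{\mathbf k}$ takes the frame at the translated point, with branches $\theta^0+\mathbf k$, to
$$\mathbf e\Big(\sum_{j\in J_z}\beta_j\mathbf k_j-\sum_{i\notin S_z}(A\mathbf k)_i\eta_i\Big)f_z .$$
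Both factors are continuous at $z$, so the actions extend.

If $(g,h)$ fixes $z$, choose $\mathbf k$ supported in $J_z$ and $\mathbf l$ supported in $S_z$. The product of the two factors is then $\varepsilon^{-1}$. Pull-back of sections is inverse to the action on the fibre. ∎

For $(\gamma,\gamma')\in\Gamma\times\Gamma^T$, the formula gives
$$\varepsilon\circ(\gamma,\gamma')=\langle\gamma,h\rangle^{-1}\langle g,\gamma'\rangle\,\varepsilon. \tag{5}$$

### 4.2 The transform

Let $\tau_Z$ be the pull-back under $(F_1,\dots,F_n)$ of the Bott class of $\mathbb R^n=\mathbb C^{n/2}$. Let $O=\{y:v_j\ne1\text{ for all }j\}$.

For $\alpha\in\mathcal K=K[C]$, the class $\alpha\,\tau_Z$ on $V\times O$ is supported in the closed set $Z\cap(C\times O)$. This set lies in $Z^\circ$. We may therefore multiply by $\mathcal P$, extended to an invariant tubular neighbourhood of $Z^\circ$.

The support also lies in the product of the closed unit polydisc with $Y^T$. Apply the inverse Thom isomorphism for $V$ to $\alpha\,\tau_Z\mathcal P$, and take the $G$-invariant part. The result is a class $\Phi(\alpha)\in K[Y^T]$ in $G^T$-equivariant K-theory. Define
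$$\mu=(\kappa^T_*)^{-1}\circ\iota\circ\Phi:\ \mathcal K\to\mathcal K^T .$$

**Proposition 4.2.** *We have $\mu(H_{g,h})\subset H^T_{h,g}$, and*
$$\chi(b^T_{M'},\mu b_M)=\begin{cases}\pm s_M&M=M',\\0&M\ne M',\end{cases}$$
*where the sign depends only on $(g,h)$.*

*Proof.* Take basis elements $b\in H_{g,h'}$ and $b'\in H^T_{h,g'}$, viewed as combinations of descending cycles. The class $\mathrm{ch}_{(g,h)}\tau_Z$ is the Thom class of the fixed set $Z^{g,h}$. Under the Chern character, the inverse Thom isomorphism becomes integration along $V^g$ divided by $D(g)$, and taking invariants becomes averaging over $G$. By (1) and the last paragraph of §2,
$$\chi(b',\mu b)=\frac{\pm1}{|G||G^T|D(g)D(h)}\int_{(b\times\overline{b'})\cap Z^{g,h}}\varepsilon\,\exp c_1(\mathcal P). \tag{6}$$
The sign depends only on $(g,h)$. The intersection is compact and lies in $Z^\circ$.

By (5), the integral vanishes unless $h'=h$ and $g'=g$. Since $\chi$ is nondegenerate, this proves the first claim.

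Now let $b=b_M$ and $b'=b^T_{M'}$. By (5) again, the integral is $\delta_S\delta_J$ times the integral over $(B_M\times B^T_{M'})\cap Z^{g,h}$. This set lies in the product of the cores, because $|u_i|,|v_j|\le1$ on $Z$.

If $M\ne M'$, choose $j\in M^+\cap M'$. At an intersection point we would have $|x_j|\le\lambda_0^{-4}$ and $|v_j|\le c$, contradicting $F_j=0$. So the intersection is empty.

Let $M=M'$. The equations $F_j=0$ fall into three groups.

* For $j\in S$ we have $v_j=0$, so the equations say $|x_j|=1$. Equivalently, $t_i=\pm\sqrt{1-c}$ for all $i\in S$. The Jacobian in $t$ has sign $\prod\operatorname{sign}t_i$. Also $\lfloor(A\theta)_i\rfloor$ is $0$ for $t_i>0$ and $-1$ for $t_i<0$.
* For $j\in J$ we have $x_j=0$, so $t'_j=\pm\sqrt{1-c}$. The same statements hold for the Jacobian in $t'$ and for $\lfloor(A^t\eta)_j\rfloor$.
* For $i\in M$ put $r_i=|x_i|$ and $r'_i=|z'_i|$. The equations are
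$$r_i^2+|v_i|^2=1,\qquad |x_{i^+}|^2+(r_i')^{2a_{i^+}}=1 .$$
For each choice of $t,t'$, the terms $|v_i|^2$ and $|x_{i^+}|^2$ are functions of $(r,r')\in[0,2]^{2k}$. They tend to $0$ in $C^1$ as $\lambda_0\to\infty$. For large $\lambda_0$ there is thus exactly one solution. It is near $(1,\dots,1)$ and has positive Jacobian.

So the intersection is transverse, and consists of $2^{|S|+|J|}$ tori of dimension $2k$. Summing $\varepsilon$ over the tori, with the signs $\prod\operatorname{sign}t_i\prod\operatorname{sign}t'_j$, gives
$$\prod_{i\in S}(1-h_i)\prod_{j\in J}(1-g_j^{-1})=D(h)D(g).$$

Each torus is an orbit of the subtorus
$$\theta_i=\phi_i,\quad\theta_{i^+}=-a_i\phi_i,\quad\eta_{i^+}=\psi_i,\quad\eta_i=-a_{i^+}\psi_i\qquad(i\in M),$$
acting trivially on the other coordinates. It is homotopic in $Z^\circ$ to a nearby orbit in $Z^*$. Up to a fixed sign, $c_1(\mathcal P)$ therefore restricts to
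$$\sum_{i\in M}d\psi_i\wedge(a_ia_{i^+}\,d\phi_i-d\phi_{i^{++}}),$$
where the last term is omitted unless $i^{++}\in M$.

The coefficient matrix has determinant $\prod a_i$ on a string and $\prod a_i-1$ on a loop. Hence
$$c_1^k/k!=\pm\,\delta_R\prod_{i\in M}d\psi_i\wedge d\phi_i,$$
with a sign depending only on $k$.

Finally we compare orientations for different $M$. The parameters $z_i$ and $z_i'$ carry their complex orientations. If the equations indexed by $R$ are ordered in consecutive pairs $F_i,F_{i^+}$, every pair contributes the same sign. Restoring the standard order of the equations contributes $s_M$.

The integral in (6) is therefore $\pm s_M\,\delta_S\delta_J\delta_R\,D(g)D(h)$. Now use (2). ∎

**Theorem 4.3.** *The map $\mu$ induces an isometry $\mathcal K/\mathrm{torsion}\cong\mathcal K^T/\mathrm{torsion}$, and $\mu(H_{g,h})=H^T_{h,g}$.*

*Proof.* By Proposition 4.2, the matrix of $\mu$ on $H_{g,h}$ is $\pm\mathsf G'^{-1}s$. The matrix $\mathsf G'$ is real and symmetric. So the pulled-back form has Gram matrix $s\mathsf G'^{-1}s$, which equals $\mathsf G$ by (3).

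Thus $\mu$ is an isometric embedding of nondegenerate lattices. Exchanging $W$ and $W^T$ gives an isometric embedding in the other direction. The two lattices therefore have equal ranks and discriminants, and $\mu$ has index one. ∎

## 5. From the Landau–Ginzburg model to the orbifold

Let $\tilde G=S^1\cdot G$, with $S^1$ acting with weights $w_j$. Then $K^0(\mathcal X)=K^0_{\tilde G}(W^{-1}(0)\setminus0)$. Let $i:\mathcal X\to\mathbb P=[(V\setminus0)/\mathbb C^*G]$ be the inclusion.

Let $\mathcal R$ be the representation ring of $\tilde G$. Let $\ell_j$ and $\ell_W$ be the characters spanned by the functions $x_j$ and $W$. Grade $\mathcal R$ by $S^1$-weight, normalized so that $\deg\ell_j=w_j$ and $\deg\ell_W=d$. The kernel of $\ell_W$ is $G$.

**Proposition 5.1.** *There is a $\Gamma$-equivariant isomorphism $K^0(\mathcal X)\cong\mathcal K$ preserving $\chi$.*

*Proof.* **The isomorphism.** Add a coordinate $p$ such that $pW$ is $\tilde G$-invariant, and let $\Gamma$ act trivially on $p$. Put $\Omega_\pm=\{\pm\operatorname{Re}pW>0\}\subset V\times\mathbb C$. The projections $\Omega_\pm\to V\setminus W^{-1}(0)$ are equivariant homotopy equivalences. Hence
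$$\mathcal N:=K^0_{\tilde G}(V,V\setminus W^{-1}(0))=K^0_{\tilde G}(V\times\mathbb C,\Omega_\pm).$$
Restrict to $\{x\ne0\}$ and, using $\Omega_+$, to $\{p\ne0\}$. The Thom isomorphism and $K^1_{\tilde G}(\mathrm{pt})=0$ give exact sequences
$$\mathcal R\xrightarrow{\tau_V}\mathcal N\to K^0(\mathcal X)\to0,\qquad \mathcal R\xrightarrow{\tau_p}\mathcal N\to\mathcal K\to0 .$$

Let $r:\mathcal N\to\mathcal R$ forget supports. Then
$$r(\tau_V)=e_V:=\prod(1-\ell_j),\qquad r(\tau_p)=e_p:=1-\ell_W^{-1}.$$
In both $e_V$ and $e_p$, the terms of highest and lowest degree are units whose degrees differ by $d$. So neither is a zero divisor, and division with remainder gives
$$\mathcal R=\mathcal R_{[0,d)}\oplus e_V\mathcal R=\mathcal R_{[0,d)}\oplus e_p\mathcal R .$$
Thus the *window* $\mathcal W=r^{-1}(\mathcal R_{[0,d)})$ maps isomorphically and $\Gamma$-equivariantly onto both $K^0(\mathcal X)$ and $\mathcal K$.

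**The forms.** Take $\xi,\xi'\in\mathcal W$, with images $\alpha,\alpha'\in K^0(\mathcal X)$ and $\beta,\beta'\in\mathcal K$. The critical locus of $pW$ is $\Delta=\{x=0\}\cup\{p=W=0\}$.

Off $\Delta$, the function $\operatorname{Re}pW$ is a submersion. So $\xi$ extends uniquely to a class relative to $\{\operatorname{Re}pW\ge0\}\setminus\Delta$, and $\xi'$ to a class relative to $\{\operatorname{Re}pW\le0\}\setminus\Delta$. The product $\bar\xi\xi'$ is then supported on $\Delta$, hence on $\{x=0\}\cup\{p=0\}$.

The group $K^1_{\tilde G}$ with support in the origin vanishes. By Mayer–Vietoris, with support in this union,
$$\bar\xi\xi'=f_1\tau_p+f_2\tau_V\qquad(f_1,f_2\in\mathcal R). \tag{7}$$

Restrict (7) to $p=1$. As $\kappa\in\tilde G$, the class $\xi'$ restricts to $\kappa_*\beta'$. Thus $\chi(\beta,\beta')=\dim(f_2|_G)^G$.

Next restrict (7) to $x\ne0$. Near $W=0$ we have $\xi=\alpha\tau_W$ and $\xi'=\alpha'\tau_W$. Their extensions are $\alpha\tau_{W+\bar p}$ and $\alpha'\tau_{W-\bar p}$. So
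$$\bar\xi\xi'=\bar\alpha\alpha'\,\tau_{p+\bar W}\,\tau_{W-\bar p}.$$
For $0\le t\le1$, the pair $(p+t\bar W,\ W-t\bar p)$ vanishes only where $p=W=0$. Hence $\bar\xi\xi'=\bar\alpha\alpha'\tau_W\tau_p$. It follows that $f_1=i_*(\bar\alpha\alpha')$ in $K^0(\mathbb P)$. So $\chi(\alpha,\alpha')$ is the holomorphic Euler characteristic $\chi(\mathbb P,f_1)$.

A fraction with denominator $e_Ve_p$ can be expanded in increasing or in decreasing degree. Let $\operatorname{Res}$ be the coefficient of the trivial character in the first expansion minus that in the second. The standard description of $H^0(V\setminus0,\mathcal O)$ and $H^{n-1}(V\setminus0,\mathcal O)$ gives
$$\operatorname{Res}(f_1/e_V)=\chi(\mathbb P,f_1).$$
The two expansions of $1/e_p$ differ by $-\sum_{k\in\mathbb Z}\ell_W^k$, so
$$\operatorname{Res}(f_2/e_p)=-\dim(f_2|_G)^G .$$
Forgetting supports in (7), we obtain
$$\chi(\alpha,\alpha')-\chi(\beta,\beta')=\operatorname{Res}\frac{\overline{r(\xi)}\,r(\xi')}{e_Ve_p}.$$
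The numerator has degrees in $(-d,d)$, and the extreme degrees of the denominator are $\pm d$. So the increasing expansion has only positive degrees, and the decreasing one has only negative degrees. The right side is zero. ∎

**Proof of Theorem B.** Use Proposition 5.1 to identify $\Lambda(W,G)$ with $\mathcal K/\mathrm{torsion}$, and let $\widehat G$ act through tensor product on $\mathcal K$. Now apply Theorem 4.3. The equality $\mu(H_{g,h})=H^T_{h,g}$ is the stated equivariance. ∎

**Corollary 5.2.** *Let $W=x_1^a+f(x_2,\dots,x_n)$. On a nonzero sector $H_{g,h}$, exactly one of $g_1,h_1$ equals $1$. Consequently, in every even dimension, $\mu$ maps $\Lambda(W,G)^\sigma$ isometrically onto the orthogonal complement of $\Lambda(W^T,G^T)^{\sigma^T}$.*

*Proof.* The index $1$ cannot belong to a matched pair, so it lies in exactly one of $J$ and $S$. The automorphism $\sigma$ acts on $H_{g,h}$ by $h_1$, and $\sigma^T$ acts on $H^T_{h,g}$ by $g_1$. ∎

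This is an integral counterpart of [CK, Theorem A].

## 6. K3 surfaces

Let $n=4$. The residue $2$-form $\omega$ on $\mathcal X$ vanishes nowhere, and $\gamma^*\omega=\det(\gamma)\,\omega$ for $\gamma\in\Gamma$. The generic stabilizer of $\mathcal X$ is trivial. So $\mathcal X$ has finitely many orbifold points, and their stabilizers are cyclic subgroups of $SL_2$.

We use the derived McKay correspondence ([KV, BKR]; see [CT] for orbifolds). It says that the structure sheaf of the reduced fibre product $X\times_{\bar X}\mathcal X$ is the kernel of an equivalence $D^b(X)\simeq D^b(\mathcal X)$ taking $\mathcal O$ to $\mathcal O$.

As in [BKR, §10], the kernel induces an isomorphism of topological K-groups $K^0(X)\cong K^0(\mathcal X)$ preserving $\chi$. The kernel is $\Gamma$-invariant and is supported over the diagonal of $\bar X$. So this isomorphism is $\Gamma$-equivariant and commutes with pull-back from $\bar X$.

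Using the Mukai vector, we identify
$$(\Lambda(W,G),-\chi)=\tilde H(X,\mathbb Z)=U\oplus H^2(X,\mathbb Z),\qquad U=H^0\oplus H^4 .$$

**Lemma 6.1.** *The sum $\bigoplus_hH_{1,h}$ is the orthogonal complement of $E(X)$ in $H^2(X,\mathbb C)$.*

*Proof.* The $\mathcal R$-submodule $\ker r\subset\mathcal N$ lies in the window. It maps isomorphically onto each of the kernels of
$$i_*:K^0(\mathcal X)\to K^0(\mathbb P)=\mathcal R/e_V\qquad\text{and}\qquad\mathcal K\to K_G^0(V)=\mathcal R/e_p .$$
So Proposition 5.1 identifies these two kernels $\mathcal R$-linearly. We complexify and compare the subspaces fixed by multiplication by all characters of $\tilde G$.

In $\mathcal K_{\mathbb C}$, the fixed subspace is $\bigoplus_hH_{1,h}$. It lies in the kernel, since it has cohomological degree $4$ and $V$ is contractible.

In $K^0(\mathcal X)_{\mathbb C}$, the orbifold Chern character identifies the fixed subspace with the untwisted sector $H^{\mathrm{ev}}(\bar X,\mathbb C)$. By Riemann–Roch, a class there is killed by $i_*$ exactly when its integrals against $1,\varpi,\varpi^2$ vanish. This means that it lies in $H^2(\bar X,\mathbb C)$ and is orthogonal to $\varpi$.

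The twisted sectors of $\mathcal X$ are points, so such a class is the pull-back of a rank-zero class in $K^0(\bar X)_{\mathbb C}$. Under the McKay isomorphism it corresponds to its pull-back to $X$. Finally, $H^2(\bar X,\mathbb C)$ pulls back onto the orthogonal complement of the exceptional curves. ∎

Call a subset $\Sigma\subset G\times G^T$ *polarizing* if it satisfies two conditions:

1. It is stable under $(g,h)\mapsto(g^k,h^k)$ for all $k$ prime to $\det A$.
2. Among the pairs with $H_{g,h}\neq0$, it contains every $(g,1)$ with $g\ne1$ and no $(1,h)$ with $h\ne1$.

Then $\Sigma^\vee=\{(h,g):(g,h)\notin\Sigma\}$ is polarizing for the dual pair. Put
$$L_\Sigma(X)=H^2(X,\mathbb Z)\cap\bigoplus_{(g,h)\in\Sigma}H_{g,h}.$$

**Theorem 6.2.** *For every polarizing set $\Sigma$, the lattice $L_\Sigma(X)$ is a primitive hyperbolic sublattice of $\operatorname{Pic}X$ containing $\varpi$. The map $\mu$ restricts to an isometry*
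$$L_\Sigma(X)^\perp\cong U\oplus L_{\Sigma^\vee}(X^T).$$

*Proof.* Put $\Lambda_\Sigma=\tilde H(X,\mathbb Z)\cap\bigoplus_\Sigma H_{g,h}$. By condition 1, the sum is defined over $\mathbb Q$. So $\Lambda_\Sigma$ and $\Lambda_{\Sigma^c}$ are primitive, nondegenerate, and orthogonal complements of each other.

The lattice $U$ and the class $\varpi$ are $\Gamma$-invariant. By Lemma 6.1 they are orthogonal to $\bigoplus_hH_{1,h}$. Hence they lie in $\bigoplus_{g\ne1}H_{g,1}$, and so in $\Lambda_\Sigma$. It follows that
$$\Lambda_\Sigma=U\oplus L_\Sigma(X),\qquad L_\Sigma(X)^\perp=\Lambda_{\Sigma^c}.$$

The class of $\omega$ is orthogonal to $E(X)$. It has character $\det=\langle\cdot,\mathfrak j^T\rangle$, and $\mathfrak j^T\ne1$. So $\omega\in H_{1,\mathfrak j^T}$, and it is orthogonal to $L_\Sigma(X)$. Thus $L_\Sigma(X)\subset\operatorname{Pic}X$. This lattice is hyperbolic because $\varpi^2>0$.

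Finally, $\mu(\Lambda_{\Sigma^c})=\Lambda^T_{\Sigma^\vee}=U\oplus L_{\Sigma^\vee}(X^T)$. ∎

**Proof of Theorem A.** The set $\{h=1\}$ is polarizing, and its lattice is $I(X)$. The set $\{g\ne1\}$ is polarizing, and its lattice is $E(X)$ by Lemma 6.1. The operation $\Sigma\mapsto\Sigma^\vee$ takes each of these to the set of the other type for $X^T$. Apply Theorem 6.2. ∎

**The case of a Fermat summand.** If $W=x_1^a+f$, then $\Sigma=\{h_1=1\}$ is polarizing by Corollary 5.2. The same corollary gives
$$L_\Sigma(X)=H^2(X,\mathbb Z)^\sigma,\qquad L_{\Sigma^\vee}(X^T)=H^2(X^T,\mathbb Z)^{\sigma^T}.$$
So the theorem of [ABS, CLPS, CP, BCP], for all $a$ at once, is a special case of Theorem 6.2.

**Corollary 6.3.** *Let $\nu=\dim H_{1,1}$ be the number of matchings of $\{1,2,3,4\}$, and let $\nu'=\sum_{g\ne1,\,h\ne1}\dim H_{g,h}$. Then*
$$\operatorname{rk}I(X)+\operatorname{rk}I(X^T)=20+\nu-\nu' .$$
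*If $\nu>\nu'$, no subgroups of $\Gamma$ and $\Gamma^T$ have mirror invariant lattices. This happens, for every $G$, when $W$ is a loop in four variables and when $W=x^3y+xy^3+z^3w+zw^3$.*

*Proof.* We have
$$2+\operatorname{rk}I(X)=\sum_g\dim H_{g,1},\qquad 2+\operatorname{rk}I(X^T)=\sum_h\dim H_{1,h}.$$
The sectors have total dimension $24$, and the formula follows. The invariant lattice of any subgroup of $\Gamma$ contains $I(X)$, and likewise for $X^T$. The ranks of mirror lattices add up to $20$, which gives the second claim.

For a loop in four variables, $\nu=2$. Also $\nu'=0$, since nontrivial symmetries have full support.

For the last polynomial, $\nu=4$. In a sector counted by $\nu'$, the element $g$ is supported on one loop and $h$ on the other. The determinant condition forces each to equal $(-1,-1)$ on its loop. So $\nu'\le2$. ∎

In four variables, $H_{1,1}=0$ exactly when $W$ has a chain or loop of odd length, that is, exactly when $W$ has a Fermat summand. So the hypothesis of the earlier theorems is equivalent to the vanishing of the sector on which the diagonal symmetries of both surfaces act trivially.
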